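\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\def\Z{\mathbb{Z}}

\title{Extension trees and dendric determinants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Reutenauer and Shallit computed the determinants formed by the factors of a Sturmian sequence. We compute them, with their signs, for all dendric sequences over any alphabet, and show that the problem degenerates outside this class. On $d$ letters, the determinants attached to the factors of length $n\ge2$ have absolute value at most $n-1$ and take at most $3(d-1)$ values. Both bounds are optimal. Listed in order, the determinants spell the image of a basis element of a free group and, for interval exchanges, the image of a clustering word.
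\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The $n+1$ factors of length $n$ of a Sturmian sequence over $\{0,1\}$ are the rows of an $(n+1)\times n$ matrix. Reutenauer and Shallit \cite{RS} proved that its signed maximal minors form a vector $V_n$ which, up to sign, is a perfectly clustering word on at most three letters, and they determined this word and the sign. Their proof rests on the group of Christoffel matrices, found independently by Zamboni \cite{Za}, and is specific to two letters.

On $d$ letters, a word of length $n$ has $(d-1)n$ natural coordinates, so that $V_n$ makes sense for every sequence with $(d-1)n+1$ factors of length $n$. We determine $V_n$ for all these sequences, provided that $n$ is large when the sequence is not dendric (Theorem \ref{main}). Dendric sequences were introduced in \cite{Tree}; they include the Sturmian sequences, the Arnoux--Rauzy sequences and the codings of regular interval exchanges. If the sequence is not dendric, then $V_n$ is eventually zero. If it is, then each component of $V_n$ is given by an explicit sum of terms $0,\pm1$, read from the extension trees. As a consequence, these determinants of order $(d-1)n$ never exceed $n-1$ in absolute value when $n\ge2$, whatever the alphabet. Moreover $V_n$ is the image, letter by letter, of a positive word which belongs to a basis of a free group of rank at most $3(d-1)$. Recall that Christoffel words, and more generally perfectly clustering words, belong to bases of free groups \cite{La}.

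For interval exchanges we obtain more (Theorem \ref{iet}). The components of $V_n$ are differences of numbers of letters in common prefixes of consecutive factors, and $V_n$ encodes a discrete exchange of at most $3d-2$ intervals. The case $d=2$ gives back the theorem of \cite{RS}, with a closed form for the sign (Corollary \ref{sturm}).

In Section \ref{examples} we show that the bounds $n-1$ and $3(d-1)$ are attained for every $d$. Section \ref{tribo} treats the Arnoux--Rauzy sequences; for the Tribonacci sequence, the determinants are Tribonacci numbers of negative index. These sections also show that the conclusion of \cite{RS} cannot be kept literally. For an exchange of three intervals $V_n$ need not be perfectly clustering, and for the Tribonacci sequence it need not be clustering. We do not know whether a bound on the number of intervals, as in Theorem \ref{iet}, holds for all dendric sequences.

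Several ideas come from earlier work. O'Bryant \cite{OB} proved that the Sturmian factors of length $n$ span a simplex of volume $1/n!$, and computed the sign of the associated permutation. Berth\'e and Cecchi Bernales \cite{BC} showed, by induction on extension trees, that in a dendric shift the indicator function of a cylinder is an integer combination of shifted indicator functions of letters. Thus the unimodularity in Theorem \ref{main} is implicit in their work. What we add is a closed formula with coefficients $0,\pm1$ (Proposition \ref{bary}), on which the linear bound depends. We were led to expect such a bound by the comparison, due to Handel and Mosher \cite{HM}, between the growth of a parageometric automorphism and that of its inverse. The count $3(d-1)$ follows Boshernitzan's argument for frequencies of factors \cite{Bo}. Theorem \ref{iet} is a determinantal counterpart of the gap theorems of Berth\'e and Reutenauer \cite{BR} and of Taha \cite{Ta}.

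\medskip

\noindent{\bf Convention}: Words are finite, and sequences are infinite to the right. Positions are numbered from $0$, the letter of $u$ in position $i$ is $u_i$, and the empty word is $\lambda$. A vector of integers is also regarded as a word.

\part{Dendric determinants}

\section{Determinants of factors}\label{defs}

Let $x$ be a sequence over $A=\{0<1<\cdots<d-1\}$, with $d\ge2$. Let $L$ be its set of factors, and $L_n$ the set of those of length $n$. We assume that
\begin{equation}\label{complexity}
|L_n|=(d-1)n+1\qquad\text{for all } n.
\end{equation}
Fix $n\ge1$ and put $m=(d-1)n$. Let $e_1,\ldots,e_{d-1}$ be the canonical basis of $\Z^{d-1}$, and let $e_0=0$. To a word $z$ of length $n$ we attach the row vector $\bar z=(e_{z_0},\ldots,e_{z_{n-1}})\in\Z^m$. For $d=2$, this is $z$ itself.

Let $f_0>f_1>\cdots>f_m$ be the elements of $L_n$ in decreasing lexicographic order, and let $G_n$ be the $(m+1)\times m$ matrix with rows $\bar f_0,\ldots,\bar f_m$. As in \cite{RS}, the {\em determinantal vector} is $V_n=(V_n(f_0),\ldots,V_n(f_m))$, where
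$$V_n(f_i)=(-1)^{m-i}\det(G_n\text{ without its row } i).$$
Let $H_n$ be the square matrix obtained by appending a column of $1$'s to $G_n$. Then $V_n$ is the last row of the adjugate of $H_n$.

For $0\le i<m$, let $c_i$ be the longest common prefix of $f_i$ and $f_{i+1}$, let $\ell_i$ be its length, and let $b_i>b'_i$ be the letters which follow it in $f_i$ and $f_{i+1}$. For $\ell\le n$, the number of $i$ with $\ell_i<\ell$ is $|L_\ell|-1$. Hence each $\ell\in\{0,\ldots,n-1\}$ occurs exactly $d-1$ times among the $\ell_i$. Let $C_\ell$ be the matrix of order $d-1$ whose rows are the vectors $e_{b_i}-e_{b_i'}$ with $\ell_i=\ell$, taken by increasing $i$. We set
$$\epsilon_n=(-1)^{\iota}\prod_{\ell=0}^{n-1}\det C_\ell,\qquad \iota=\#\{(i,j): i<j,\ \ell_i>\ell_j\}.$$

\section{Dendric sequences}\label{dendric}

For $w\in L$ and $i,j\ge0$, let $E_{i,j}(w)$ be the following bipartite graph. Its left vertices are the words $p$ of length $i$ with $pw\in L$. Its right vertices are the words $s$ of length $j$ with $ws\in L$. Each factor $pws$ is an edge joining $p$ to $s$. The {\em extension graph} of $w$ is $E(w)=E_{1,1}(w)$. The word $w$ is {\em left} (resp.\ {\em right}) {\em special} if $E(w)$ has at least two left (resp.\ right) vertices, and {\em special} in either case.

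The sequence $x$ is {\em dendric} if $E(w)$ is a tree for every $w\in L$. Counting edges and vertices gives
\begin{equation}\label{euler}
\sum_{w\in L_\ell}\bigl(\text{edges}-\text{vertices}+1\bigr)(E(w))=|L_{\ell+2}|-2|L_{\ell+1}|+|L_\ell|.
\end{equation}
So every dendric sequence on $d$ letters satisfies \eqref{complexity}.

For $0\le i\le n$, put $\Gamma_i=E_{i,n-i}(\lambda)$. All these graphs have the same set of edges $L_n$. The next lemma is essentially in \cite{Tree}; we include its short proof.

\begin{lemma}\label{trees}
Let $x$ be dendric. Then every factor extends to the left, and each $\Gamma_i$ is a tree. For $a\in A$ and $0\le i<n$, the factors having $a$ in position $i$ form a nonempty subtree of $\Gamma_i$ and of $\Gamma_{i+1}$. Two of them share their left (resp.\ right) endpoint in $\Gamma_i$ if and only if they do in $\Gamma_{i+1}$.
\end{lemma}

\begin{proof}
The empty word extends to the left. If $w$ does and $wb\in L$, then the right vertex $b$ is not isolated in the tree $E(w)$, so $wb$ extends to the left. This proves the first assertion, and shows that each vertex of $E_{i,j}(w)$ lies on an edge.

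We show by induction on $i+j$ that $E_{i,j}(w)$ is connected. It is a star if $ij=0$, and a tree if $i=j=1$. Suppose that $j\ge2$; the case $i\ge2$ is symmetric. The edges $pws$ such that $s$ begins with a given letter $b$ form a copy of $E_{i,j-1}(wb)$, which is connected. The copies for $b$ and $b'$ meet whenever $b$ and $b'$ have a common neighbor in $E_{i,1}(w)$. The latter graph is connected, hence so is $E_{i,j}(w)$.

Now $\Gamma_i$ has $m+1$ edges and $|L_i|+|L_{n-i}|=m+2$ vertices, so it is a tree. Finally, the factors with $a$ in position $i$ form a copy of $E_{i,n-i-1}(a)$, in $\Gamma_i$ as well as in $\Gamma_{i+1}$.
\end{proof}

Let $x$ be dendric and let $u\ne v$ be in $L_n$. Put $h_i(u,v)=1$ if the path of $\Gamma_i$ from the edge $u$ to the edge $v$ leaves $u$ by its left endpoint, and $h_i(u,v)=0$ otherwise. For $0\le i<n$ and a letter $a\ne u_i$, define
$$g_i(u,a)=h_i(u,v)-h_{i+1}(u,v)\in\{-1,0,1\},$$
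where $v\in L_n$ is any factor with $v_i=a$. These factors form a subtree which does not contain $u$, so the choice of $v$ is irrelevant. We also put $g_i(u,u_i)=0$.

We need one more notion. Each $w\in L_{n-1}$ which is not special has a unique left extension $aw$ and a unique right extension $wb$, and we draw a {\em link} $aw\to wb$. The connected components of the resulting graph on $L_n$ are called {\em strands}. Let $W_n$ be the word of length $m+1$, over the alphabet of strands, whose $i$-th letter is the strand of $f_i$.

\section{Determinants}

\begin{theorem}\label{main}
Let $x$ be a sequence satisfying \eqref{complexity}. If $x$ is not dendric, then $V_n=0$ for all large $n$. If $x$ is dendric, then the following hold for every $n\ge1$.
\begin{enumerate}
\item One has $\det H_n=\epsilon_n=\pm1$. For each $u\in L_n$,
$$V_n(u)=\epsilon_n\,\mu(u),\qquad\text{where}\quad \mu(u)=1-\sum_{i=0}^{n-1}g_i(u,0).$$
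\item If $n\ge2$, each component of $V_n$ has absolute value at most $n-1$.
\item There are at most $3(d-1)$ strands, and $V_n$ is constant on each of them. Thus $V_n$ is a letter-to-letter image of $W_n$. The word $W_n$ belongs to a basis of the free group on the strands.
\end{enumerate}
For every $d\ge2$, the bound in {\rm (2)} is attained for each $n\ge2$, and there are a dendric sequence and an $n$ for which $V_n$ has $3(d-1)$ distinct components.
\end{theorem}

For instance, the factors of length $3$ of the Tribonacci sequence are
$$201,\ 102,\ 101,\ 100,\ 020,\ 010,\ 001.$$
The $\ell_i$ are $0,2,2,0,1,1$, so $\iota=6$. The three matrices $C_\ell$ have determinant $-1$, so $\epsilon_3=-1$. Take $u=101$. It shares its right endpoint with $001$ in $\Gamma_1$, and its left endpoint with $100$ in $\Gamma_2$. Hence $g_0(u,0)=g_2(u,0)=1$, while $g_1(u,0)=0$, and $\mu(u)=-1$. The whole vector is $V_3=-(0,0,-1,1,0,0,1)$.

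\begin{corollary}\label{merge}
Let $x$ be dendric and $n\ge2$. Cut $\epsilon_nV_n$ into blocks, by grouping the factors with the same prefix of length $n-1$. Replacing each block by its sum gives $\epsilon_{n-1}V_{n-1}$.
\end{corollary}

\section{Proof of Theorem \ref{main}, first part}

We prove here assertions (1) and (2), and the assertion on sequences which are not dendric.

\begin{lemma}\label{sign}
If $x$ satisfies \eqref{complexity}, then $\det H_n=\epsilon_n$.
\end{lemma}

\begin{proof}
Subtract row $i+1$ from row $i$ for $i=0,\ldots,m-1$, and expand along the last column. This leaves the matrix of order $m$ with rows $\bar f_i-\bar f_{i+1}$. Its columns come in $n$ blocks of size $d-1$. Row $i$ vanishes in the blocks before block $\ell_i$, and equals $e_{b_i}-e_{b_i'}$ in that block. Sort the rows by increasing $\ell_i$, keeping the order of those with equal $\ell_i$. This permutation has $\iota$ inversions, and it produces a block triangular matrix with diagonal blocks $C_0,\ldots,C_{n-1}$.
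\end{proof}

The next result gives the whole inverse of $H_n$.

\begin{proposition}\label{bary}
Let $x$ be dendric. For $u\in L_n$ and $z\in A^n$, put
$$\beta_u(z)=1-\sum_{i=0}^{n-1}g_i(u,z_i).$$
Then $\beta_u(u)=1$, and $\beta_u(v)=0$ for every other $v\in L_n$. If $n\ge2$, then $|\beta_u(z)|\le n-1$ for all $z$.
\end{proposition}

\begin{proof}
The first equality is clear. Let $v\in L_n$ with $v\ne u$. We claim that
$$g_i(u,v_i)=h_i(u,v)-h_{i+1}(u,v)\qquad(0\le i<n).$$
If $v_i\ne u_i$, this is the definition. If $v_i=u_i$, then $u$ and $v$ lie in the same subtree of Lemma \ref{trees}. The path from $u$ to $v$ is then the same in $\Gamma_i$ and in $\Gamma_{i+1}$, and leaves $u$ on the same side. Thus both members are $0$.

In $\Gamma_0$ all edges have the same left endpoint, and in $\Gamma_n$ they have the same right endpoint. Hence $h_0(u,v)=1$ and $h_n(u,v)=0$. Summing over $i$, we obtain $\beta_u(v)=0$.

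The same remark shows that $g_0$ and $g_{n-1}$ take only the values $0$ and $1$. For $n\ge2$, it follows that $1-n\le\beta_u(z)\le1+(n-2)$.
\end{proof}

Suppose that $x$ is dendric. We have
$$\beta_u(z)=\beta_u(0^n)+\sum_{i=0}^{n-1}\bigl(g_i(u,0)-g_i(u,z_i)\bigr).$$
So there is an integer matrix $M$ such that $(\bar z,1)M=(\beta_{f_0}(z),\ldots,\beta_{f_m}(z))$ for all $z\in A^n$. Its last row is given by $z=0^n$, and consists of the numbers $\beta_u(0^n)=\mu(u)$. By Proposition \ref{bary}, $H_nM$ is the identity matrix. Hence $\epsilon_n=\det H_n=\pm1$, and the adjugate of $H_n$ is $\epsilon_nM$. This proves (1) and (2). More generally, by Cramer's rule, replacing the row of $u$ in $H_n$ by $(\bar z,1)$ gives the determinant $\epsilon_n\beta_u(z)$.

Suppose now that $x$ is not dendric. The right side of \eqref{euler} is $0$. A forest contributes at most $0$ to the left side, with equality only for a tree. Hence some $E(w)$ contains a cycle. Put $N=|w|+2$. The alternating sum of the rows of $H_N$ along this cycle is zero, so $H_N$ is singular. A relation between its columns is a function
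$$R(z)=\kappa+\sum_{i<N}R_i(z_i),\qquad R_i(0)=0,$$
which vanishes on $L_N$ and in which some $R_i$ is nonzero. For $n>N$, the function $R(z_0\cdots z_{N-1})-R(z_1\cdots z_N)$ vanishes on $L_n$ and has no constant term. It is therefore a relation between the columns of $G_n$. It is nontrivial, as one sees from the least $i$ with $R_i\ne0$. Thus $V_n=0$.

\section{Proof of Theorem \ref{main}, second part, and Corollary \ref{merge}}

In this section $x$ is dendric. Since $\mu$ is the last row of $H_n^{-1}$, it is the unique function on $L_n$ such that
\begin{equation}\label{system}
\sum_{u\in L_n}\mu(u)=1,\qquad \sum_{u\in L_n,\ u_i=a}\mu(u)=0\quad(0\le i<n,\ a\ne0).
\end{equation}
If we sum a solution over the last letter, or over the first one, we get a solution on $L_{n-1}$. So, with $\mu(\lambda)=1$, uniqueness gives
\begin{equation}\label{kirchhoff}
\mu(w)=\sum_{b:\,wb\in L}\mu(wb)=\sum_{a:\,aw\in L}\mu(aw)\qquad(w\in L).
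\end{equation}
The first equality is Corollary \ref{merge}. For a link $aw\to wb$ we get $\mu(aw)=\mu(w)=\mu(wb)$, so $V_n$ is constant on each strand.

Each word of $L_n$ has at most one outgoing link and one incoming link. The links contain no cycle: once $x$ entered such a cycle its continuation would be forced, and $x$ would be eventually periodic, contrary to \eqref{complexity}. Thus the strands are paths, and their number is
$$|L_n|-\#\{\text{links}\}=d-1+\#\{w\in L_{n-1}: w\text{ is special}\}.$$
Since $|L_n|-|L_{n-1}|=d-1$, at most $d-1$ words of $L_{n-1}$ are left special, and at most $d-1$ are right special. So there are at most $3(d-1)$ strands.

It remains to consider $W_n$. Let $F_n$ be the free group on symbols $[u]$, $u\in L_n$. For a shorter factor $w$, define recursively $[w]=\prod_b[wb]$, the right extensions being taken in decreasing order. In particular $[\lambda]=[f_0]\cdots[f_m]$. If $w$ is not left special, let $w^*$ denote its unique left extension.

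\begin{proposition}\label{free}
Let $S\subset L_{n-1}$ be a set of words which are not left special, and let $Q(n,S)$ be the quotient of $F_n$ by the relations $[w^*]=[w]$, $w\in S$. Then $Q(n,S)$ is free, and the image of $[\lambda]$ belongs to a basis of it.
\end{proposition}

\begin{proof}
If $n=1$, then $S$ is empty and $[\lambda]$ is the product of the $d$ generators, so the result holds. Let $n\ge2$ and $S^*=\{w^*:w\in S\}$. Call $v\in L_{n-1}$ {\em full} if all its right extensions are in $S^*$. For each $v\in L_{n-1}$ choose one right extension $vb(v)$, taking it outside $S^*$ if $v$ is not full. The elements $[v]$, $v\in L_{n-1}$, together with the $[vb]$, $b\ne b(v)$, form a basis of $F_n$. We identify $F_{n-1}$ with the free factor generated by the $[v]$.

Each relation has the form $[vb]=[w]$, with $[w]\in F_{n-1}$, and distinct relations have distinct left sides. If $b\ne b(v)$, the relation merely eliminates the generator $[vb]$. There remains one relation for each full word $v$.

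Write such a word as $v=aw'$, with $a\in A$. If $b$ is a neighbor of the left vertex $a$ in $E(w')$, then $w'b\in S$, so $a$ is the only neighbor of $b$. Since $E(w')$ is connected, it is a star with center $a$. Thus $w'$ is not left special, $(w')^*=v$, and $v$ and $w'$ are followed by the same letters. After the eliminations, the remaining relation for $v$ therefore reads
$$[v]=\prod_b[w'b]=[w'].$$
Let $S'$ be the set of these words $w'$. We have shown that $Q(n,S)$ is the free product of $Q(n-1,S')$ and of the free group on the generators $[vb]$, $b\neq b(v)$, which were not eliminated. The image of $[\lambda]$ lies in the first factor, and we conclude by induction.
\end{proof}

Take for $S$ the set of words of $L_{n-1}$ which are not special. The relations then identify the two ends of each link. Hence $Q(n,S)$ is the free group on the strands, and the image of $[\lambda]$ is $W_n$. This proves (3). The last sentence of the theorem is proved in Section \ref{examples}.

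\part{Interval exchanges and examples}

\section{Interval exchanges}

Let $0=\gamma_0<\gamma_1<\cdots<\gamma_d=1$ and $I_a=[\gamma_a,\gamma_{a+1})$. An {\em exchange of $d$ intervals} is a bijection $T$ of $[0,1)$ which is a translation on each $I_a$. It is {\em regular} if $T^k\gamma_i\ne\gamma_j$ for all $k\ge1$ and $1\le i,j\le d-1$. The {\em coding} of a point $y$ is the sequence whose $i$-th letter is $a$ when $T^iy\in I_a$.

Let $B$ be the set of letters $a$ such that $TI_a$ lies to the left of $TI_0$. We write $|w|_B$ for the number of letters of $w$ which are in $B$.

A {\em discrete exchange of $r$ intervals} is a permutation $\sigma$ of $\{0,\ldots,m\}$, together with a partition of this set into $r$ intervals on each of which $\sigma$ is a translation. If $\sigma$ is a single cycle, an {\em encoding} of it is a word $\phi(0)\phi(\sigma(0))\cdots\phi(\sigma^m(0))$, where $\phi$ is constant on each interval. A word is {\em clustering} if equal letters are consecutive in its Burrows--Wheeler transform. By a theorem of Ferenczi and Zamboni \cite{FZ}, among the words which are not proper powers, the clustering words are, up to conjugacy, the encodings in which distinct intervals receive distinct letters. The {\em perfectly clustering} words are those for which $\sigma$ reverses the order of the intervals.

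\begin{theorem}\label{iet}
Let $x$ be a coding of a regular exchange of $d$ intervals, and let $n\ge1$.
\begin{enumerate}
\item The number $\epsilon_n$ is the sign of the permutation $i\mapsto(d-1)\ell_i+b_i-1$ of $\{0,\ldots,m-1\}$, and
$$\epsilon_nV_n=\bigl(-|c_0|_B,\ |c_0|_B-|c_1|_B,\ \ldots,\ |c_{m-2}|_B-|c_{m-1}|_B,\ |c_{m-1}|_B+1\bigr).$$
\item The vector $V_n$ is an encoding of a discrete exchange of at most $3d-2$ intervals, and of at most three intervals if $d=2$. In particular, it is a letter-to-letter image of a clustering word.
\end{enumerate}
\end{theorem}

Take the example of \cite{RS}, in which $B=\{1\}$ and the factors of length $6$ are
$$111011,\ 110111,\ 110110,\ 101110,\ 101101,\ 011101,\ 011011.$$
The prefixes $c_i$ are $11,11011,1,1011,\lambda,011$. Their lengths $2,5,1,4,0,3$ form an odd permutation, and the numbers $|c_i|_B$ are $2,4,1,3,0,2$. Hence $V_6=-(-2,-2,3,-2,3,-2,3)$.

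\section{Proof of Theorem \ref{iet}}

Let $s$ and $t$ be the letters such that $TI_s$ begins at $0$ and $TI_t$ ends at $1$. Regularity forces $s\ne0$ and $t\ne d-1$.

We recall some standard facts \cite{Ke}. Every orbit is dense. For $u\in L$, the points whose coding begins with $u$ form an interval $I_u$. The intervals $I_u$, $u\in L_n$, partition $[0,1)$ and are arranged in lexicographic order. They are separated by the $m$ distinct {\em cut points}
$$T^{-k}\gamma_j,\qquad 0\le k<n,\quad 1\le j\le d-1.$$
In particular \eqref{complexity} holds.

Let $y_i$ be the cut point between $I_{f_{i+1}}$ and $I_{f_i}$, say $y_i=T^{-k}\gamma_j$. By regularity, and since $\gamma_0=T\gamma_s$, the points $T^hy_i$ with $0\le h<k$ are interior to the intervals $I_a$. Hence $\ell_i=k$, $b_i=j$, $b_i'=j-1$, and $c_i$ is the prefix of length $k$ of the coding of $y_i$.

\subsection*{The sign} The rows of $C_\ell$ are thus the vectors $e_j-e_{j-1}$, $1\le j\le d-1$, in some order. In the natural order they form a unitriangular matrix. So $\det C_\ell$ is $-1$ raised to the number of pairs $i<i'$ with $\ell_i=\ell_{i'}=\ell$ and $b_i>b_{i'}$. Together with the $\iota$ pairs of Section \ref{defs}, these are the inversions of the permutation in (1). This gives $\epsilon_n$. By Lemma \ref{sign}, the sum $\det H_n$ of the components of $V_n$ is never zero. Hence Theorem \ref{main} applies, and we recover the known fact that $x$ is dendric.

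\subsection*{The components} Put $\mu(I_w)=\mu(w)$. By \eqref{kirchhoff}, $\mu$ extends additively to the finite unions $Z$ of intervals $I_w$, and $\mu(T^{-1}Z)=\mu(Z)$. Let $P(y)=\mu([0,y))$ for $y$ an endpoint of one of these intervals. Then $P(0)=0$, and $P(\gamma_j)=1$ for $1\le j\le d$.

Let $y=T^{-k}\gamma_j$ with $k\ge1$, and let $y\in I_a$. The set $T^{-1}[0,Ty)$ is the disjoint union of $[\gamma_a,y)$ and of the $I_b$ such that $TI_b$ is to the left of $TI_a$. Hence
$$P(Ty)=P(y)-P(\gamma_a)+\eta,$$
where $\eta=1$ if $TI_0$ is to the left of $TI_a$, and $\eta=0$ otherwise. So $P(y)-P(Ty)$ is $1$ if $a\in B$, and $0$ if not. It follows that $P(y_i)=1+|c_i|_B$. With $y_{-1}=1$ and $y_m=0$, we have $\mu(f_i)=P(y_{i-1})-P(y_i)$. This proves (1).

\subsection*{The discrete exchange} Give the number $0$ to both points $0$ and $1$. Number the cut points from $1$ to $m$ by listing the chains
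$$\gamma_j,\ T^{-1}\gamma_j,\ \ldots,\ T^{-(n-1)}\gamma_j$$
one after the other, beginning with $j=t+1$. If the right endpoint of $I_u$ has number $k$, let $\sigma(k)$ be the number of its left endpoint, and let $\phi(k)=V_n(u)$. Then $\sigma$ is a single cycle, and $V_n=\phi(0)\phi(\sigma(0))\cdots\phi(\sigma^m(0))$.

Consider a link $aw\to wb$. We have $I_{wb}=I_w$ and $I_{aw}=T^{-1}I_w$, so $T$ translates $I_{aw}$ onto $I_{wb}$. Let $y'$ be an endpoint of $I_{aw}$, and $y$ the corresponding endpoint of $I_{wb}$. If $y'$ is interior to $I_a$, then $y'=T^{-k}\gamma_j$ with $k\ge1$, and $y=Ty'$. The number of $y'$ then exceeds that of $y$ by $1$.

Otherwise $y$ is an endpoint of $TI_a$. By regularity no point $T\gamma_c$, $0\le c<d$, is a cut point, so $y$ is $1$ or $0$. If $y=1$, then $y'=\gamma_{t+1}$, and again its number exceeds that of $y$ by $1$. If $y=0$, then $y'=\gamma_s$, and the same is true when $s=t+1$. At most one link has $\gamma_s$ as left endpoint of $I_{aw}$.

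Thus every link, with at most one exception, provides an integer $k$ such that
$$\sigma(k+1)=\sigma(k)+1,\qquad\phi(k+1)=\phi(k),$$
namely the number of the right endpoint of $I_{wb}$. Distinct links provide distinct integers. There are at least $m+1-3(d-1)$ links, so these equalities fail for at most $3(d-1)$ values of $k\in\{0,\ldots,m-1\}$. Cutting between $k$ and $k+1$ at these values gives at most $3d-2$ intervals. If $s=t+1$, as happens for $d=2$, no link is exceptional and we get at most $3d-3$ intervals. This proves (2).

\section{Sturmian sequences}

A Sturmian sequence in which $1$ has frequency $\alpha$ has the same factors as the codings of $Ty=\{y+\alpha\}$, where braces denote the fractional part. Here $\gamma_1=1-\alpha$ and $B=\{1\}$. Let $p$ and $q$ be the integers of $\{1,\ldots,n\}$ for which $\{p\alpha\}$ is least and $\{q\alpha\}$ is greatest.

\begin{corollary}\label{sturm}
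The vector $\epsilon_nV_n$ is the encoding of the order-reversing exchange of three intervals, possibly empty, of lengths $n+1-p$, $p+q-n-1$, $n+1-q$, with respective letters
$$-\lfloor p\alpha\rfloor,\qquad\lceil q\alpha\rceil-\lfloor p\alpha\rfloor,\qquad\lceil q\alpha\rceil.$$
Moreover $\epsilon_n=\prod_{1\le k\le n/2}(-1)^{\lfloor2k\alpha\rfloor}$.
\end{corollary}

\begin{proof}
In the previous section, the point numbered $k$ is $\{-k\alpha\}$. By the three distance theorem \cite{So}, $\sigma(k)-k$ equals $p$, $p-q$ and $-q$ on the three intervals of the statement. The corresponding intervals $I_u$ have lengths $\{p\alpha\}$, $\{p\alpha\}+1-\{q\alpha\}$ and $1-\{q\alpha\}$.

The prefix $c_i$ attached to the point numbered $k\ge1$ contains $\lfloor k\alpha\rfloor$ letters $1$. So, by Theorem \ref{iet}, $\epsilon_n\phi(k)$ is $\lfloor k\alpha\rfloor-\lfloor\sigma(k)\alpha\rfloor$, increased by $1$ if $k=q$. In every case this equals $(k-\sigma(k))\alpha$ plus the length of $I_u$, which gives the three letters.

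Finally $\ell_0+1,\ldots,\ell_{n-1}+1$ lists the integers $k=1,\ldots,n$ by increasing $\{k\alpha\}$. The sign of this permutation is the stated product, by \cite[Theorem 1.3]{OB}.
\end{proof}

The fractions $\lfloor p\alpha\rfloor/p$ and $\lceil q\alpha\rceil/q$ are the Farey neighbors of $\alpha$ of order $n$. So, in the notation of \cite{RS}, we have $p=|w'_\nu|$, $q=|w''_\nu|$, $\lfloor p\alpha\rfloor=|w'_\nu|_1$ and $\lceil q\alpha\rceil=|w''_\nu|_1$. We thus recover the main theorem of that paper.

\section{Examples}\label{examples}

We now prove the last sentence of Theorem \ref{main}.

\subsection{The largest determinant}
Let $T$ reverse the order of $d$ intervals with rationally independent lengths. It is regular \cite{Ke}, and $B=\{1,\ldots,d-1\}$. Choose the lengths so that $n\gamma_{d-1}<1$. On $I_{d-1}$ we have $Ty=y-\gamma_{d-1}$. Hence $f_0$ and $c_0$ are the $n$-th and $(n-1)$-th powers of the letter $d-1$, and $V_n(f_0)=-\epsilon_n(n-1)$.

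For $d=3$ and $n=2$, the factors are $22,21,20,12,02$, and $V_2=\pm(-1,0,1,0,1)$. This word is not a product of two palindromes, whereas every perfectly clustering word is \cite{SP}.

\subsection{The number of values, $d=2$ and $d=3$}
For $d=2$, take $n=8$ and $\alpha$ close to $8/11$ in Corollary \ref{sturm}. Then $p=7$, $q=4$, and the three letters $-5,-2,3$ all occur.

For $d=3$, consider the substitutions $\tau_1:1\mapsto1,\,2\mapsto13,\,3\mapsto2$ and $\tau_2:1\mapsto2,\,2\mapsto13,\,3\mapsto3$. Apply $\tau_1^3$ to the fixed point $1321213121\cdots$ of $\tau_1\tau_2$, and rename the letter $3$ as $0$. We obtain
$$x=1121101110112111011211011211101121101110112110\cdots.$$
Cassaigne, Labb\'e and Leroy \cite[Theorem B]{CLL} proved that a sequence generated by $\tau_1,\tau_2$ is dendric when its sequence of incidence matrices is primitive. This is the case here, since $\tau_1\tau_2$ is primitive.

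The six words below occur in the displayed prefix. They have $23$ distinct factors of length $11$, which therefore make up $L_{11}$. Give each of these factors the value written next to its word.
$$
\begin{array}{lr@{\qquad\qquad}lr}
111011211011&3&011101121110&-5\\
101121101121110&2&01110112110&6\\
10112110111011211&1&1101121110112110&-3
\end{array}
$$
The six words begin and end with only four words of length $10$. At these four words, the equality of the two sums in \eqref{kirchhoff} reads $3=2+1$, $1=-5+6$, $2-5=-3$ and $6-3=3$. At the other words of length $10$ it is obvious. So the sums in \eqref{system} do not depend on $i$. For $i=0$ and the letters $0,1,2$, they are
$$2+1-5+6-3=1,\qquad 6+6+5-5-12=0,\qquad 2+1-3=0.$$
Thus these values are those of $\mu$, and $V_{11}$ has six distinct components.

\subsection{The number of values, $d\ge4$}
Let $r=d-1\ge3$. Choose $\rho_1,\ldots,\rho_r$ in $(1,5/4)$ such that $1,\rho_1,\ldots,\rho_r$ are rationally independent, and extend $(\rho_j)$ to $j\in\Z$ with period $r$. Let $K$ be a large multiple of $4$, and put
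$$n=\tfrac{11}4K,\qquad\theta_1=1,\qquad\theta_{j+1}=\theta_j+K\rho_j,\qquad\Lambda=\theta_{r+1}-\theta_1.$$
We rescale $[0,1)$ to $[0,\Lambda)$, and take $Ty=y-1\bmod\Lambda$, with $\gamma_j=\theta_j$ for $1\le j\le r$. By rational independence, this is a regular exchange of $d$ intervals. Again $B=\{1,\ldots,d-1\}$.

Lifted to the real line, the cut points form the disjoint progressions
$$\Pi_j=\{\theta_j+k:0\le k<n\},\qquad j\in\Z.$$
Since $n<\Lambda$, the prefix $c_i$ attached to $\theta_j+k$ contains at most one letter $0$, so $|c_i|_B\in\{k-1,k\}$. Consider an interval $I_u$ with left endpoint $\theta_j+k$ and right endpoint $\theta_{j'}+k'$. Its length is at most $1$. By Theorem \ref{iet},
$$\mu(u)=k'-k+O(1)=\theta_j-\theta_{j'}+O(1),$$
with absolute constants. Now we have
$$\theta_{j+1}<\theta_{j-1}+n<\theta_{j+2}<\theta_j+n<\theta_{j+3},$$
and consecutive terms differ by at least $K/4$.

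Near the middle of $(\theta_{j-1}+n,\theta_{j+2})$, only $\Pi_j$ and $\Pi_{j+1}$ are present, and their points alternate. This gives two values $K\rho_j+O(1)$ and $-K\rho_j+O(1)$. Near the middle of $(\theta_{j+2},\theta_j+n)$, exactly $\Pi_j,\Pi_{j+1},\Pi_{j+2}$ are present, in some cyclic order. So a point of $\Pi_j$ is adjacent to a point of $\Pi_{j+2}$, which gives one value $\pm K(\rho_j+\rho_{j+1})+O(1)$.

Since $r\ge3$, the $2r$ positive numbers $\rho_j$ and $\rho_j+\rho_{j+1}$, $1\le j\le r$, are distinct. For large $K$ we have thus found $3r=3(d-1)$ distinct components. The proof of Theorem \ref{main} is complete.

\section{Tribonacci}\label{tribo}

A recurrent sequence is an {\em Arnoux--Rauzy sequence} if it has, for each $n$, exactly one right special and one left special factor of length $n$, each with $d$ extensions. Such a sequence is dendric, and its set of factors is closed under reversal \cite{AR,Tree}. Let $r_n$ be the right special factor of length $n$, and let $v^{(n)}=(\mu(r_nb))_{b\in A}$. Thus $v^{(0)}=(1,0,\ldots,0)$. The following description parallels that of the frequencies of factors by Wozny and Zamboni \cite{WZ}.

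\begin{proposition}
Write $r_{n+1}=\delta r_n$, with $\delta\in A$.
\begin{enumerate}
\item If $r_n$ is not left special, then $v^{(n+1)}=v^{(n)}$, and the values in $\epsilon_{n+1}V_{n+1}$ are the entries of $v^{(n)}$ and their sum.
\item If $r_n$ is left special, then $v^{(n+1)}$ is obtained from $v^{(n)}$ by subtracting from its entry $\delta$ the sum of the others, and the values in $\epsilon_{n+1}V_{n+1}$ are the entries of $v^{(n)}$.
\end{enumerate}
\end{proposition}

\begin{proof}
The system \eqref{system} is invariant under reversal, hence so is $\mu$. If $r_nb$ is not left special, then $\mu(\delta r_nb)=\mu(r_nb)$ by \eqref{kirchhoff}. This applies to all $b$ in the first case. In the second case $r_n$ is a palindrome and the left special factor of length $n+1$ is $r_n\delta$, so it applies to all $b\ne\delta$. Moreover $\sum_b\mu(\delta r_nb)=\mu(\delta r_n)=\mu(r_n\delta)$. This gives $v^{(n+1)}$.

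The first word of a strand of $L_{n+1}$ has a special prefix of length $n$. So it is one of the $r_nb$ or, in the first case, the unique right extension of the reversal of $r_n$. The value of $\mu$ on the latter is $\mu(r_n)=\sum_b\mu(r_nb)$.
\end{proof}

The Tribonacci sequence is the fixed point of $0\mapsto01$, $1\mapsto02$, $2\mapsto0$. Its factors which are both left and right special have lengths $N_0,N_1,\ldots=0,1,3,7,14,\ldots$, and the corresponding letters $\delta$ run periodically through $0,1,2$. Define $t_0=1$, $t_1=t_2=0$ and $t_{j+3}=t_j-t_{j+1}-t_{j+2}$. We get
$$1,\ 0,\ 0,\ 1,\ -1,\ 0,\ 2,\ -3,\ 1,\ 4,\ -8,\ \ldots,$$
the Tribonacci numbers continued to negative indices. If $N_{k-1}<n-1\le N_k$, the values in $\epsilon_nV_n$ are $t_k,t_{k+1},t_{k+2}$, together with $t_{k-1}$ unless $n-1=N_k$. Let $\omega$ be the real root of $X^3-X^2-X-1$. Then $N_k$ has order $\omega^k$ and $t_k=O(\omega^{k/2})$, so these determinants are $O(\sqrt n)$.

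For $n=8$ there are three strands. They consist of the factors of length $8$ of $01020100102010$, $0102010102010$ and $01020102010$, with respective values $1,-1,0$. Writing $a,b,c$ for $0,-1,1$, we find
$$\epsilon_8V_8=abcabcbcabcabcbcc.$$
This word is not clustering. Indeed, suppose that it is conjugate to an encoding with one interval for each letter. Order the letters by the position of their intervals ($<$), and by the position of the images of these intervals ($\prec$). The exchange is increasing on each interval. So, for circular factors $ywz$ and $y'wz'$ with letters $y\ne y'$ and $z\ne z'$, we have $y\prec y'$ if and only if $z<z'$. The pairs $(bc,cb)$, $(cc,ab)$ and $(ca,ab)$ give
$$b\prec c\iff c<b\iff c\prec a\iff a<b.$$
The pair $(bcabcb,ccabca)$ gives $b\prec c\iff b<a$, a contradiction.

\end{document}
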